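# Morphing Planar Graph Drawings through 3D via Twisting Towers

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that any two planar straight-line drawings of an $n$-vertex planar graph are joined by a crossing-free morph in $\mathbb R^3$ consisting of $O(\sqrt n)$ linear morphs. Edges stay straight, and the two drawings may have different embeddings. The best previous bounds were $O(n^2)$ in general and $O(n)$ for equal embeddings. Our result refutes the suspicion of Buchin et al. that the linear lower bound for morphs in the plane persists in three dimensions.

We first reduce the problem to triangulated disks, which we then morph by divide and conquer. To let nested parts of a drawing move at the same time, we adapt the simultaneous twists that Biedl, Lubiw, and Spalding-Jamieson use for orthogonal box drawings. In three dimensions, a constant number of nested cycles can absorb any amount of twisting.

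## 1 Introduction

Two planar straight-line drawings of an $n$-vertex graph with the same embedding can be morphed into each other within the plane by $O(n)$ linear morphs, and $\Omega(n)$ are sometimes needed [1]. It has been open whether a third dimension removes this linear barrier.

A **drawing** places vertices at points of $\mathbb R^3$ and draws edges as straight segments. It is **crossing-free** if vertices are distinct, no vertex lies inside an edge, and edges meet only at common endpoints. It is **planar** if it also lies in a plane. A **linear morph**, or **step**, moves every vertex along a segment at constant speed. A **morph** is a sequence of steps during which the drawing is always crossing-free. Buchin, Evans, Frati, Kostitsyna, Löffler, Ophelders, and Wolff [8] raised the following questions.

**Open Problem.** *How many steps are needed to morph through $\mathbb R^3$ between two planar drawings of an $n$-vertex graph? Can the quadratic upper bound be reduced? Is a linear number of steps sometimes necessary?*

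Buchin et al. gave a morph with $O(n^2)$ steps, which changes the embedding one piece at a time. They also untangled, in $O(1)$ steps, a drawing of nested triangles that needs $\Omega(n)$ steps in the plane. They nevertheless suspected that $\Omega(n)$ steps are sometimes necessary in 3D, and they asked for sublinear bounds at least for outerplanar and series-parallel graphs. Such bounds were known for trees: Arseneva et al. [2] use $O(\log n)$ steps, and Arseneva, Gangopadhyay, and Istomina [3] use $O(\sqrt n\log n)$ steps on a polynomial grid.

We obtain a sublinear bound for every planar graph.

**Theorem 1.** *Let $G$ be a planar graph with $n$ vertices. Any two planar drawings of $G$ in the plane $z=0$, with the same or different embeddings, are joined by a morph in $\mathbb R^3$ with $O(\sqrt n)$ steps.*

This reduces the quadratic bound, refutes the suspected lower bound, and answers the question about outerplanar and series-parallel graphs. We make no claim about the size of the coordinates.

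Theorem 1 follows from our second result, whose terms are defined in Section 1.1.

**Theorem 2.** *Let $G$ be a near-triangulation with $n$ vertices, and let $P$ be a strictly convex polygon in the plane $z=0$. Any two drawings of $G$ in $P$ are joined by a morph with $O(\sqrt n)$ steps. The boundary cycle stays fixed, and the rest of the drawing stays in the open vertical prism over $P$.*

Our starting point is the algorithm of Biedl, Lubiw, and Spalding-Jamieson [7], which builds on [6, 17]. They give each vertex box some private space and twist all boxes at once. Between rounds they clean up, so that a constant number of bends per edge always suffices. We apply this scheme to nested pieces of a drawing. Each piece becomes a small box, joined to its surroundings by a *tower* of constantly many nested cycles. The towers twist simultaneously, and the pieces morph independently. In the plane, twisting would accumulate in a tower. In space, Dirac's belt trick [16] removes two full turns at a time, so constant size suffices. The nested-triangle example of [8] is the closest precursor of this operation.

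### 1.1 Preliminaries

Morphs can be reversed, and steps can be subdivided. A step preserves any affine combination of vertices that holds at both of its ends. A drawing is crossing-free if some parallel or central projection of it is crossing-free. In that case, sliding the vertices along the projection lines (without reaching the center) is a valid step.

A **near-triangulation** is a simple plane graph bounded by a cycle, all of whose inner faces are triangles. A **chord** is an inner edge between two boundary vertices. A chordless near-triangulation with an inner vertex is 3-connected. A **patch** is the near-triangulation formed by a cycle and its inside.

Let $P$ be a convex polygon with a prescribed position on it for each boundary vertex. A **drawing in $P$** is a planar drawing with these positions and the given faces. A boundary vertex is a **corner** if its angle is less than $\pi$, and is **flat** otherwise.

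A system of **weights** $w$ gives each inner vertex $v$ a probability vector $w_v$ on its neighbours, called its **row**. The row **fits** a drawing if $v$ is the $w_v$-average of its neighbours. The weights are **anchored** if every inner vertex can reach the boundary along positive weights. Anchored weights fit a unique **solution** for any boundary positions, in which each vertex is a fixed convex combination of the boundary vertices.

Every drawing in $P$ is fitted by positive weights. Any weights that fit it are anchored, since otherwise an extreme point of the set of vertices unable to reach the boundary would violate its row. We use three facts for boundary positions on a convex polygon $P$.

- **(F1)** If the weights are positive and no chord has both ends on one side of $P$, the solution is a drawing in $P$ (Floater [11]).
- **(F2)** For anchored weights, every inner face has nonnegative signed area in the solution. This follows from (F1) by approximating with positive weights and strictly convex polygons.
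- **(F3)** A placement in which every inner face has positive signed area is a drawing in $P$ (see [14]).

## 2 Algorithm Overview

**Algorithm 3 (Reduction to near-triangulations).** Triangulate each input drawing separately, and use Theorem 2 to give the vertices prescribed $y$-coordinates. Two planar drawings with equal $y$-coordinates are two steps apart, whatever their embeddings. Blocks and connected components are handled in parallel. See Section 3.

**Algorithm 4 (Morphing near-triangulations).** Split along all chords, and treat each part as follows, modifying both drawings.

- **Phase I:** Make the drawings agree outside a family of small convex patches. Choose a separator $C$ and a sequence of towers between $C$ and the boundary. The towers cut the graph into *cells*.
  - **Phase Ia:** Move the towers into position, using $O(1)$ steps for each of $O(\sqrt n)$ vertices.
  - **Phase Ib:** In all cells simultaneously, *peel* $O(\sqrt n)$ vertices, while the towers twist to absorb the motion.
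  - **Phase Ic:** Remove the remaining differences near the towers, as in Phase Ia.
- **Phase II:** Recurse in all patches simultaneously.

Phase I takes $O(\sqrt n)$ steps and is described in Section 4.

## 3 Reduction to Near-Triangulations

Throughout this section we assume Theorem 2, and planar drawings may lie in any plane. A drawing is **rooted** at $c$ if $c$ is at the origin and every other vertex has $y>0$. A morph is rooted if all its drawings are.

**Lemma 5.** *Any two planar drawings of a maximal planar graph with $n\ge4$ vertices are joined by a morph with $O(\sqrt n)$ steps. If both are rooted at $c$, so is the morph.*

*Proof.* Suppose first that the outer faces are the same. A triangle can be moved to any other triangle in two steps without degenerating. Indeed, degenerate triangles have codimension two, so a generic intermediate position works. Carrying the drawings along affinely, we give them a common outer triangle in $z=0$, and we apply Theorem 2. In the rooted case, $c$ is an outer vertex and we choose all these triangles rooted. The open prism then lies in $y>0$.

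Now let the outer faces be $f\ne f'$. By Steinitz's theorem [18], the graph is the graph of a convex polytope. Projecting from a point just beyond facet $f$ gives a planar drawing inside that facet, the Schlegel diagram. It is one step away from the polytope, and so is the diagram in $f'$. Apply the first case at both ends. In the rooted case, place the polytope so that it is rooted at $c$; the two steps stay inside it. ∎

Buchin et al. [8] also use central projection to change the outer face.

**Lemma 6.** *Lemma 5 holds for every biconnected planar graph $B$ with $n\ge3$ vertices.*

*Proof.* Fix an edge $st$, with $s=c$ in the rooted case. Take an $st$-numbering $\sigma$ with $\sigma(s)=0$ [13]. Thus $s$ is lowest, $t$ is highest, and every other vertex has a lower and a higher neighbour.

Consider one of the drawings. Add two vertices $a,b$ that form an enclosing triangle with an extreme vertex of the drawing. In the rooted case, use $c$ and keep the drawing rooted. Triangulate without further vertices to obtain a maximal planar graph $T$.

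Each of $a,b$ has at least two neighbours in $B$. So $T$ has a path $u,a,b,v$ with distinct $u,v\in V(B)$. Extend $\sigma$ strictly monotonically along this path.

Make a face of $T$ containing $st$ the outer face. Draw it in $z=0$ with $y=\sigma$ and $s$ at the origin. Choose positive weights that average $\sigma$ correctly at every inner vertex (as in [12]). By (F1), their solution is a planar drawing with $y=\sigma$, and Lemma 5 morphs to it.

The two drawings of $B$ now have coordinates $(\xi,\sigma,0)$ and $(\xi',\sigma,0)$. Finish with
$$(\xi,\sigma,0)\ \to\ (0,\sigma,\xi')\ \to\ (\xi',\sigma,0).$$
At every moment, the projection to the $xy$-plane or to the $yz$-plane is a rescaled planar drawing. These steps are rooted at $s$. ∎

**Lemma 7.** *Two planar drawings of a connected $n$-vertex graph with the same rotation system are joined by a morph with $O(\sqrt n)$ steps.*

*Proof.* Assume $n\ge2$. Consider each angle between consecutive edges at a vertex $v$, including the full angle at a leaf. Place two new vertices near $v$, on the rays trisecting the angle, and join them to $v$. Then join the new vertices of each face into a cycle following its boundary walk.

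Each third of an angle is less than $\pi$. So the drawing remains planar if the new vertices are close enough to the old ones. The enlarged graph has $O(n)$ vertices and depends only on the rotation system. It is biconnected, because consecutive neighbours of an old vertex are connected through a new cycle. Apply Lemma 6. ∎

It remains to change the rotation system at cut vertices. We make each block much smaller and much steeper than the preceding blocks, and then morph all blocks at once. The proof is in Appendix A.

**Lemma 8.** *Any two planar drawings of a connected $n$-vertex graph are joined by a morph with $O(\sqrt n)$ steps.*

## 4 Morphing Near-Triangulations

Phase I uses three operations: reweighting, peeling, and twisting. We describe them in turn and combine them in Section 4.4.

### 4.1 Phases Ia and Ic: Reweighting

Erickson and Lin [10], following Chambers et al. [9], showed that changing the weights of one edge moves all vertices in parallel. We need a version for rows that allows zero weights. Its proof is in Appendix B.

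**Lemma 9.** *Let $P$ be a convex polygon.*

1. *Suppose that $w$ fits a drawing in $P$, and that $w^*$ is positive wherever $w$ is. Then the solution of $w^*$ is a drawing in $P$.*
2. *Suppose that every inner vertex outside a set $S$ has a row fitting both of two drawings in $P$. Then these drawings are joined by $2|S|$ steps within $P$.*

In particular, part 2 applies if, for each inner vertex $v\notin S$, the two placements of $v$ and its neighbours differ by an affine map.

### 4.2 Phase Ib: Peeling

Peeling removes a corner of the boundary and gives its neighbours prescribed convex positions. It takes four steps, regardless of the degree of the corner. The first step moves all vertices towards or away from a common pole, as in the spherical deformations of Awartani and Henderson [4].

**Lemma 10.** *Let $\Gamma,\Gamma'$ be drawings of a near-triangulation $H$ in a convex polygon $P$, each with fitting weights. Let $O$ be a point off the plane of $P$. Let $X$ be a connected vertex set that contains a boundary vertex, and that contains all boundary vertices if one of them is flat. Then there are interior-disjoint patches, and morphs with $O(|X|)$ steps from $\Gamma,\Gamma'$ to drawings $\Lambda,\Lambda'$ in $P$, such that:*

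1. *Both morphs fix the boundary, stay in the pyramid $\operatorname{conv}(P\cup\{O\})$, and always project from $O$ to a drawing in $P$.*
2. *The patches avoid $X$ and have strictly convex boundaries. The drawings $\Lambda,\Lambda'$ agree except at inner vertices of patches.*
3. *An inner vertex of $H$ with no neighbour in $X$ is an inner vertex of a patch. If its row is supported on inner vertices of $H$, the row fits throughout the morph.*

*Proof.* Choose affine coordinates in which $O$ is the origin and $P$ lies in $z=1$. We treat vertices as vectors with $z>0$. The projection of a face $abc$ has the orientation given by $\det(a,b,c)$. Projection turns a convex combination of vectors into a convex combination with the same support. Hence (F2) applies whenever the projected boundary is convex.

We maintain a family of patches, starting with $H$. Each has a convex boundary that is the same in both drawings, and its inner vertices satisfy their original rows. We always split patches along chords and discard those without inner vertices. This takes no steps.

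**Peeling one corner.** Let $p$ be a corner of a patch $R$, with neighbours $p',u_1,\dots,u_d,p''$ in order. Since $R$ is chordless, $d\ge1$ and the $u_i$ are inner vertices. We prescribe the motion of the $u_i$ and let the inner vertices of $R-p$ follow by their rows. Write
$$u_i=s_i\bigl((1-x_i)p'+x_ip''+y_ip\bigr).$$
The $u_i$ lie in the open angle of $R$ at $p$, in angular order. Thus $s_i>0$ and $0<x_1<\dots<x_d<1$.

Choose $\delta>0$ smaller than $1/(d+1)$ and than every gap in the sequence $0,x_1,\dots,x_d,1$, in both drawings. Perform four steps:

1. change each $y_i$ to $1-\delta^i$;
2. change each $s_i$ to $1$;
3. change each $x_i$ to $i/(d+1)$;
4. change each $s_i$ so that $u_i$ lies in $z=1$.

The faces at $p$ remain positively oriented, since the $x_i$ remain increasing.

Let $\mathcal U$ be the open set of placements of $u_1,\dots,u_d$ for which all $s_i>0$ and the chain
$$(0,0),\ (x_1,y_1),\ \dots,\ (x_d,y_d),\ (1,0)$$
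is $x$-monotone with strictly decreasing slopes. For these placements, the projected boundary of $R-p$ is convex, with corners at $p'$, at $p''$, and at all $u_i$.

Steps 2–4 stay in $\mathcal U$. Indeed, all gaps lie in $(\delta,1)$. So for $i\le d$ the $i$-th slope lies strictly between $\delta^{i-1}(1-\delta)$ and $\delta^{i-2}(1-\delta)$, and the last slope is negative.

Consider a face of $R-p$. Its determinant $f(u_1,\dots,u_d)$ is affine in each $u_i$ separately, because its vertices are fixed linear combinations of boundary vectors. By (F2), $f\ge0$ on $\mathcal U$. An affine function that is nonnegative on an open ball and vanishes at its center is zero. Applying this to one variable at a time shows that a zero of $f$ in $\mathcal U$ would force $f$ to vanish identically. But $f>0$ before step 1. Hence $f>0$ during steps 2–4.

In step 1, every vertex moves parallel to the vector $p$. Thus $f$ is affine in time, and it is positive at both ends.

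By (F3), the projection is planar throughout all four steps. Afterwards the drawing lies in $z=1$ again, and the $u_i$ have the same positions in both drawings. Replace $R$ by $R-p$.

**Rounds.** In each round, every patch that has a corner in $X$ peels one such corner. A peeled vertex is absent from all descendants of the patch, so there are at most $|X|$ rounds.

Neither peeling nor splitting creates a flat vertex. A vertex that stays flat keeps its two original boundary neighbours. A patch with a flat vertex therefore has a corner on the boundary of $H$, and this corner is in $X$. Thus the final patches are strictly convex and have no boundary vertex in $X$. Since $X$ is connected and meets the boundary of $H$, they avoid $X$ entirely. Only neighbours of $X$ ever become new boundary vertices. This proves items 2 and 3.

Finally, multiply all inner vertices of $H$, throughout the morph, by a common small factor $\kappa>0$. Add one scaling step at each end. This keeps the morph in the pyramid. It preserves the projection and all rows supported on inner vertices. ∎

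### 4.3 Phase Ib: Twisting

Peeling a separator is not enough, because the separator may be at distance $\Omega(n)$ from the boundary. We therefore peel many nested cells at once. A twist keeps the motion of one cell from disturbing the next.

#### 4.3.1 Performing twists

A **ring** is an induced cycle with three designated corners, which divide it into three **sides**. It is drawn as a triangle when its sides are straight.

A **layer** is the annulus between two nested disjoint rings, together with three disjoint induced paths called **spokes**. The spokes run through the open annulus from three vertices of the outer ring, the **exits**, to the three corners of the inner ring. We require that the exits are not all on one side of the outer ring. A **tower** consists of rings $R_0,\dots,R_L$, from outside to inside, and layers $A_1,\dots,A_L$ between them.

Given the positions of its rings, we **fill** a layer by spacing each spoke evenly along a segment. Every remaining vertex goes to the average of its neighbours. Each vertex is then a fixed convex combination of ring vertices, so filling commutes with affine maps and with linear morphs.

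The **outer cone** at a corner of a triangle is the open angle vertically opposite to the triangle.

**Lemma 11** (proof in Appendix C). *Draw the outer ring of a layer as a convex polygon, and the inner ring as a triangle in its interior. Suppose that each exit lies in the outer cone of the corner to which its spoke leads. Then the filled layer is a planar drawing in the annulus between the rings.*

For a convex polygon $R$ and a point $o$ inside it, the **spindle** $\operatorname{sp}(R,o,r)$ is the convex hull of $R$ and the ball $B(o,r)$. A drawing bounded by $R$ is **confined** to the spindle if it lies in the spindle and only its boundary cycle meets the perimeter of $R$. Let $\Delta$ be the equilateral triangle with corners
$$\tau_a=(0,-\tfrac12,\tfrac{\sqrt3}2),\qquad \tau_b=(0,1,0),\qquad \tau_c=(0,-\tfrac12,-\tfrac{\sqrt3}2).$$

**Lemma 12.** *There are absolute constants $L,K$ with the following property. Suppose that the ring $R_0$ of a tower with $L$ layers moves through $N$ steps as a nondegenerate triangle with evenly spaced sides. Then there is a point $o$ inside $R_0$, a fixed convex combination of its corners, such that the following hold for all sufficiently small $\varepsilon>0$, with $r=10^{1-L}\varepsilon$.*

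1. *The tower has a morph with at most $KN$ steps, confined to $\operatorname{sp}(R_0,o,\varepsilon)$, in which $R_0$ performs its motion with pauses. At all times $R_L$ is the evenly spaced triangle $o+r\Delta$, and the tower meets $\operatorname{sp}(R_L,o,r/10)$ only in $R_L$.*
2. *At the start or the end of this morph, put any planar drawing inside $R_L$. Then at most $K$ steps, confined in the same way and with $R_0$ at rest, lead to a planar drawing inside $R_0$. The part inside $R_L$ undergoes an affine map.*

*The correspondence between the corners of $R_L$ and of $\Delta$ depends only on the tower.*

We call the operation in part 2 **lowering** the tower.

*Proof.* We describe the tower by a sequence of matrices. We show that it is crossing-free when consecutive matrices are close, and then we choose their motion.

**Positions.** For $1\le i<L$, the exits on $R_i$ are not on a common side. By Hall's theorem, we can assign them distinct corners, giving each exit an end of its side, or itself if it is a corner. Two exits on one side can be assigned in order. Space $R_i$ so that each exit is within $1/100$ of a side length of its assigned corner.

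Name the exits on $R_0$ as $a,b,c$. Pass these names along the spokes and assignments to the corners of all later rings. Put $r_i=10^{1-i}\varepsilon$. For $3\times3$ matrices $F_1,\dots,F_L$, draw
$$R_i=o+r_iF_i\Delta\qquad(1\le i\le L),$$
and fill all layers.

Let $\Pi_0(x,y,z)=(z,y)$. There is an absolute constant $0<\theta<1/100$ such that the following hold for every linear map $\Pi:\mathbb R^3\to\mathbb R^2$ of operator norm at most $2$.

- **(i)** If $\|\Pi F_i-\Pi_0\|\le\theta$, then $\Pi$ maps $B(o,r_i/10)$ into the interior of the triangle $\Pi(R_i)$.
- **(ii)** If also $\|\Pi F_{i+1}-\Pi_0\|\le\theta$, then $\Pi(A_{i+1})$ satisfies Lemma 11.

For (i), the triangle contains the disk of radius $0.4r_i$ about $\Pi(o)$. For (ii), at $\theta=0$ we have concentric homothetic equilateral triangles with exits close to the corners. The required conditions then hold with a fixed margin.

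Let $E$ be the rotation with columns $e_1,e_2,e_3$, where $e_1$ points from $c$ to $a$, and $e_2$ lies in the plane of $R_0$ on the side of $b$. Call the matrices **tame** if all $\|F_i\|\le1$ and there are rotations $\omega_1=E,\omega_2,\dots,\omega_L$ with
$$\|F_j-\omega_i\|\le\theta/10\qquad\text{whenever }|j-i|\le1.$$

**Tame towers are crossing-free.** For $i\ge2$, set $\Pi_i=\Pi_0\omega_i^{-1}$. By (ii), it maps the layers adjacent to $R_i$ to planar annuli.

The first layer needs a different projection, since $R_0$ may be arbitrarily thin. We look at $R_0$ almost edge-on. In coordinates with axes $e_1,e_2,e_3$ and origin at the midpoint of $ac$, write
$$a=(h,0,0),\qquad c=(-h,0,0),\qquad b=(x_b,y_b,0),\qquad h,y_b>0.$$
For constants $M$ and $\eta\in(0,1)$ chosen below, set $o=\eta b$ and
$$\Pi_1(x,y,z)=(z+x/M,\ y-\nu z).$$
Here $\nu$ is chosen so that the side of $R_1$ between its corners $a$ and $c$ projects to a horizontal segment. Tameness gives $|\nu|\le\theta/5$. So for $M\ge10/\theta$, both $\Pi_1F_1$ and $\Pi_1F_2$ are within $\theta$ of $\Pi_0$. Also, $\Pi_1$ is injective on the plane of $R_0$.

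The outer cones of $\Pi_1(R_1)$ at its corners $a$ and $c$ contain the directions $(1,-s)$ and $(-1,-s)$, respectively, for $0<s\le1$. The cone at its corner $b$ contains $(s,1)$ for $|s|\le1/3$. Seen from $\Pi_1(o)$, the exits $a,c,b$ lie in the directions
$$\Bigl(\tfrac{h-\eta x_b}{M},-\eta y_b\Bigr),\qquad \Bigl(\tfrac{-h-\eta x_b}{M},-\eta y_b\Bigr),\qquad \Bigl(\tfrac{x_b}{M},y_b\Bigr).$$
Choose $M$ large, then $\eta$ small, and then $\varepsilon$ small. Then $\Pi_1(R_1)$ lies inside $\Pi_1(R_0)$, and each exit lies in its outer cone. By compactness, one choice works for the entire motion of $R_0$ and all tame matrices. So $\Pi_1(A_1)$ satisfies Lemma 11.

For every $i$, the map $\Pi_i$ now sends $A_i$ injectively to the closed outside of $\Pi_i(R_i)$. For $i<L$, it sends $A_{i+1}$ injectively to the closed inside. All later layers, and the spindle of $R_L$, lie in $B(o,r_i/10)$ and are sent strictly inside by (i). Similarly, $\Pi_L$ sends the spindle of $R_L$, apart from $R_L$ itself, strictly inside $\Pi_L(R_L)$. This proves that the tower is crossing-free, confined, and disjoint from that spindle except in $R_L$.

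**Choosing the matrices.** Put $\rho=\theta/100$. Fix a finite set $\Omega\subset SO(3)$ that comes within $\rho$ of every rotation. The fundamental group of $SO(3)$ has two elements. For each $\omega\in\Omega$, fix two **standard paths** from $\omega$ to the identity $I$, one in each homotopy class.

Let $\gamma$ be a standard path from $\omega$, and let $\omega'\in\Omega$ satisfy $\|\omega-\omega'\|\le3\rho$. Drag the start of $\gamma$ along the short arc to $\omega'$. The result is homotopic to a standard path $\gamma'$. Fix a homotopy $\Phi(s,u)$ from $\gamma$ to $\gamma'$ with $\Phi(1,u)=I$ and $\|\Phi(0,u)-\omega\|\le3\rho$. For each standard path, also fix the contraction $\Phi(s,u)=\gamma((1-u)s)$.

This is a finite family of continuous maps, independent of the input. Choose $L$ so that each of them changes by at most $\rho$ when both arguments change by at most $1/(L-1)$. To **execute** $\Phi$, set
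$$F_i=\Phi\bigl(\tfrac{i-1}{L-1},u\bigr)\qquad\text{for }u=0,\tfrac1{L-1},\dots,1,$$
and interpolate linearly. This takes $L-1$ steps. The matrices remain tame provided $\|E-\omega\|\le2\rho$; for $F_1$ and $F_2$, the distance to $E$ is at most $6\rho$.

During one step of $R_0$, each entry of $E$ has the form $f/\sqrt g$ for polynomials $f,g$ of bounded degree in time. It therefore has a bounded number of monotone pieces. So we can cut the step into a bounded number of pieces, on each of which $E$ stays within $\rho$ of its initial value.

During a piece, hold $F_i=\gamma(\frac{i-1}{L-1})$, where the standard path $\gamma$ starts within $\rho$ of that initial value. Between pieces, pause $R_0$ and execute a homotopy to a standard path suitable for the next piece. The matrices are always tame, and $F_L=I$. This proves part 1.

**Lowering.** Execute the contraction of the current standard path, carrying the inside of $R_L$ along affinely. Now all $F_i$ are equal, so the inside of $R_1$ is a planar drawing. Hence $\Pi_1$ maps the whole drawing to a planar one. Slide all vertices along the kernel of $\Pi_1$ into the plane of $R_0$. This step stays in the spindle by convexity, which proves part 2. ∎

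#### 4.3.2 Planning twists

Let $G$ be a chordless near-triangulation with $n\ge4$ vertices. Let its boundary $Z_0$ be drawn as a strictly convex polygon $P$.

Miller's theorem [15] states that a maximal planar graph with $N$ vertices has a simple cycle of length $O(\sqrt N)$ with at most $2N/3$ vertices strictly on either side. Apply it after adding a vertex adjacent to all of $Z_0$. Let $C$ be the set of vertices of $G$ on the cycle. Then $C$ is connected, $|C|=O(\sqrt n)$, and every patch avoiding $C$ has at most $2(n+1)/3\le5n/6$ vertices.

Let $Q=q_0,\dots,q_{\ell+1}$ be a shortest path from $Z_0$ to $C$. If $\ell\le0$, we need no rings.

**Lemma 13** (proof in Appendix C). *For $\ell\ge1$, there are nested disjoint rings $Z_1,\dots,Z_\ell$ with $C$ strictly inside $Z_\ell$ and $q_i\in Z_i$, such that each annulus between $Z_{i-1}$ and $Z_i$ is a layer. Moreover, $G$ has a drawing $\Gamma^0$ in $P$ in which $Z_1,\dots,Z_\ell$ are evenly spaced triangles.*

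**Choosing towers.** We use the shifting argument of Baker [5]. For $1\le j\le\ell-L-2$, **zone** $j$ is the set of vertices in the closed annulus between $Z_j$ and $Z_{j+L+2}$. A vertex belongs to at most $L+3$ zones. Put $D=\lceil\sqrt n\,\rceil+L+3$.

For some residue modulo $D$, the zones $j_1<\dots<j_m$ with that residue have total size at most $(L+3)n/D$. These zones are disjoint. Their union $S$ satisfies $m\le|S|=O(\sqrt n)$. Set
$$Y_k=Z_{j_k},\qquad U_k=Z_{j_k+2},\qquad W_k=Z_{j_k+L+2},\qquad W_0=Z_0.$$
Tower $k$ runs from $U_k$ to $W_k$. **Cell** $k$ is the closed annulus between $W_k$ and $U_{k+1}$, except that cell $m$ is the whole patch bounded by $W_m$. Let $H_k$ be the patch bounded by $W_k$.

**Choosing vertices to peel.** Let $X_k$ consist of:

- the vertices of $W_k$, if $k\ge1$;
- the vertices of $Y_{k+1}$, or of $C$ if $k=m$;
- the subpath of $Q$ from $W_k$ to that set.

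The subpath has length $O(D)$, so $|X_k|=O(\sqrt n)$. The set $X_k$ is connected. For $k<m$, no vertex on or inside $U_{k+1}$ has a neighbour in $X_k$, because a ring lies between $Y_{k+1}$ and $U_{k+1}$.

### 4.4 Analyzing Phase I

**Lemma 14.** *Let $G$ and $P$ be as in Section 4.3.2, and let $\Gamma,\Gamma'$ be drawings in $P$. Morphs with $O(\sqrt n)$ steps, satisfying the boundary and prism conditions of Theorem 2, lead to two drawings in $P$ that differ only at inner vertices of interior-disjoint patches. Each patch is strictly convex and has at most $5n/6$ vertices.*

*Proof.* We describe the construction for $\Gamma$; it is applied to $\Gamma'$ as well. We begin with Phase Ib, since its first drawing is the target of Phase Ia.

**Preparing the cells.** If $m=0$, put $\Gamma^*=\Gamma$ with any fitting weights. Otherwise, choose weights $w^0$ fitting $\Gamma^0$ in which each non-corner vertex of $Z_1,\dots,Z_\ell$ puts weight $1/2$ on both of its ring neighbours. Choose positive weights $w$ fitting $\Gamma$. Use the rows of $w^0$ on $S$ and those of $w$ elsewhere. By Lemma 9(1), their solution $\Gamma^*$ is a drawing in $P$. In it, all $U_k,W_k$ with $k\ge1$ are evenly spaced triangles.

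For $k\ge1$, map the drawing of $H_k$ in $\Gamma^*$ affinely so that $W_k=\Delta$, matching corners as in Lemma 12. Associate with it the spindle $\operatorname{sp}(\Delta,0,1/10)$. For $k=0$, use a spindle of $P$ whose ball lies in the open prism.

Apply Lemma 10 to the two drawings of $H_k$, with the set $X_k$ and an apex in the interior of the ball. Let $\Lambda_k,\Lambda'_k$ be the resulting drawings. By items 1 and 3 of that lemma, $U_{k+1}$ moves as a nondegenerate, evenly spaced triangle.

**Phase Ib.** For $k<m$, discard the inside of $U_{k+1}$ from this morph. Attach tower $k+1$ using Lemma 12(1). Choose its $\varepsilon$ so small that, at all times:

- the ball about its center $o$ projects from the apex strictly inside $U_{k+1}$;
- the spindle of $U_{k+1}$ lies in the interior of the spindle of $W_k$.

Both conditions are possible by compactness. The first ensures that cell $k$ meets the spindle of $U_{k+1}$ only in that ring.

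We obtain a morph $\mathcal M_k$ of cell $k$ and, for $k<m$, tower $k+1$. It has $O(\sqrt n)$ steps. Add idle steps so that all $\mathcal M_k$ have equal length.

Run these morphs simultaneously, inserting a scaled and translated copy of $\mathcal M_k$ at the inner ring of tower $k$. Write $o_k(t)$ for the center of tower $k$ in $\mathcal M_{k-1}$, and $r^{(k)}$ for its constant scale $r$. A vertex with position $v(t)$ in $\mathcal M_k$ is then at
$$o_1(t)+r^{(1)}\bigl(o_2(t)+r^{(2)}(\cdots+r^{(k)}v(t))\bigr).$$
This is linear in $t$ during each step.

By induction from the inside, everything inside $W_k$ is crossing-free and confined to the spindle of $W_k$. By Lemma 12(1), it meets tower $k$ only in $W_k$. Everything inside $U_k$ is thus crossing-free and confined to the spindle of $U_k$, so it meets cell $k-1$ only in $U_k$. Hence the combined motion is a morph.

At its start and its end, every cell is planar. At either moment, lower the towers one at a time, innermost first. This takes at most $Km$ steps. We obtain drawings $\Gamma_1$ (from the start) and $\Gamma_2$ (from the end) in $P$, joined by $O(\sqrt n)$ steps. Cell $k$ is an affine image of its drawing in $\Gamma^*$ in the first, and of its drawing in $\Lambda_k$ in the second.

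**Phase Ia.** An inner vertex $v\notin S$ has all its neighbours in its own cell. So its row fits $\Gamma$, $\Gamma^*$, and $\Gamma_1$. Lemma 9(2) morphs $\Gamma$ to $\Gamma_1$ in $2|S|$ steps.

**Phase Ic.** For $k<m$, the vertices on and inside $U_{k+1}$ form a connected set of inner vertices of the patches of $H_k$. They therefore belong to a single patch, the **core**. The core avoids $Y_{k+1}$, so it lies strictly inside that ring.

Call all other patches, including all patches of $H_m$, **free**. A free patch lies in its cell and avoids $C$. It thus has at most $5n/6$ vertices.

Let $\alpha_k,\alpha'_k$ be the affine maps carrying cell $k$ from $\Lambda_k,\Lambda'_k$ to $\Gamma_2,\Gamma'_2$. Form $\Gamma_3$ from $\Gamma'_2$ by redrawing each free patch of cell $k$ as in $\alpha'_k(\Lambda_k)$. By Lemma 10(2), the boundaries match, so $\Gamma_3$ is a drawing in $P$.

Let $v\notin S$ be an inner vertex in cell $k$. Neither $v$ nor any of its neighbours lies in the core. Their positions are therefore given by $\alpha_k(\Lambda_k)$ in $\Gamma_2$ and by $\alpha'_k(\Lambda_k)$ in $\Gamma_3$. Lemma 9(2) morphs $\Gamma_2$ to $\Gamma_3$ in $2|S|$ steps. Finally, $\Gamma_3$ and $\Gamma'_2$ differ only inside free patches. ∎

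## 5 Conclusions

We can now prove the two theorems.

*Proof of Theorem 2.* Split along chords, and apply Lemma 14 to every part that has an inner vertex. Then recurse in the resulting patches. Interior-disjoint patches have disjoint open prisms, so their morphs can run simultaneously. The number of steps satisfies $s(n)\le s(\lfloor5n/6\rfloor)+O(\sqrt n)$, with $s(3)=0$. Hence $s(n)=O(\sqrt n)$. ∎

*Proof of Theorem 1.* In one vertical step, lift the $j$-th connected component to the plane $z=j$. Run the morphs of Lemma 8 for all components simultaneously, each compressed vertically into a thin slab around its plane. One more vertical step reaches the target drawing. ∎

Together with the lower bound of [1], this shows that a third dimension gives a polynomial saving, even for drawings with the same embedding. We do not know whether $\sqrt n$ is optimal, and we know of no superconstant lower bound. Are polylogarithmically many steps enough? Can a sublinear morph be kept on a polynomial grid, as it can for trees [3]?

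## A Details for Section 3: Cut Vertices

*Proof of Lemma 8.* Assume $n\ge2$ and fix a vertex $r$. The **root** of a block is its vertex closest to $r$. A **child** of a block is a block rooted at one of its non-root vertices. Single edges count as blocks.

Fix a **standard** rotation system as follows. Embed each block with its root on its outer face. Place the blocks with a common root side by side, in one angle of their parent if there is one. By Lemma 7, it suffices to morph a given drawing to some drawing with the standard rotation system. By the same lemma, we may assume that $r$ is on the outer face of the given drawing.

**Ordering the blocks.** Among the childless blocks, choose one whose bounded faces contain no other childless block. Its bounded faces are empty. Indeed, anything inside them would attach only at the root, would avoid $r$, and so would contain a childless block. Remove the chosen block, keeping its root, and repeat.

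Reversing this process gives an order $B_1,B_2,\dots$ in which parents precede children. Each $B_i$ is inserted into a single angle at its root $c_i$, and has $c_i$ on its outer face. The standard rotation system can be built by such insertions in the same order.

Each embedded block has a straight-line drawing in which its root is a strictly extreme vertex. An affine map squeezes this drawing into any prescribed angle. We thus obtain drawings $D_i$ and $D_i^*$ of $B_i$ in the plane $y=0$, each in a narrow cone with apex at its root, the origin. For all sufficiently rapidly decreasing $\varepsilon_1,\varepsilon_2,\dots$, attaching the $\varepsilon_iD_i$ at their roots gives a planar drawing with the given rotation system. Attaching the $\varepsilon_iD_i^*$ gives one with the standard rotation system.

**Morphing the blocks.** Lift $D_i$ in the $y$-direction by a linear function that is positive on its cone, and do the same for $D_i^*$. The lifted drawings are planar and rooted, and have no edge parallel to the $y$-axis. By Lemma 6, or trivially for an edge, they are joined by a rooted morph $\mathcal N_i$ with $O(\sqrt n)$ steps. Give all these morphs the same number of steps, at least two.

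Perturb the non-root vertices of the intermediate drawings generically. The morph stays rooted and crossing-free, since these are open conditions. Moreover, no edge is ever parallel to the $y$-axis. This holds because the $(x,z)$-component of an edge vector traces a generic polygonal path in the plane, which avoids the origin.

Define the **slope** of a nonzero vector as $|y|/\sqrt{x^2+z^2}$, possibly infinite. By compactness, throughout $\mathcal N_i$ every point of the drawing other than the origin has slope at least some $s_i>0$. Likewise, every edge has slope at most some $t_i<\infty$. Choose successive factors $N_i>0$ with
$$N_is_i>N_jt_j\qquad\text{for all }j<i.$$
Stretch $\mathcal N_i$ by $N_i$ in the $y$-direction, scale it by $\varepsilon_i$, and translate its root to the current position of $c_i$. The combined motion is linear in each step.

By the choice of $N_i$, block $B_i$ meets the rays along the edges of earlier blocks at $c_i$ only in $c_i$. Within a fixed positive distance of $c_i$, the earlier blocks consist only of these edges, at all times. So the motion is crossing-free if each $\varepsilon_i$ is small enough in turn.

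Its first and last drawings project along the $y$-axis to the two planar drawings constructed above, and are one step away from them. Lemma 7 joins the given drawing to the first of these. ∎

## B Details for Section 4.1: Reweighting

*Proof of Lemma 9.* We first change a single row. Suppose that $w$ fits a drawing $p$ in $P$, and that $w_v^*$ is positive wherever $w_v$ is. Then $w_v^*=w_v^{\lambda^*}$ for some $\lambda^*<1$, where
$$w_v^\lambda=(1-\lambda)w_v+\lambda w'_v$$
and $w'_v$ is a probability vector. The weights remain anchored for all $0\le\lambda<1$.

Let $h$ be the function that is $0$ on the boundary, is $1$ at $v$, and satisfies all other rows. Then $0\le h\le1$. Put
$$g(\lambda)=1-\sum_u w^\lambda_{vu}h(u),\qquad \xi=\sum_u w'_{vu}p(u)-p(v).$$
The function $g$ is affine and $g(1)\ge0$. Also $g(0)>0$, since otherwise $h$ would be a nonzero solution of $w$ with zero boundary values. Substitution shows that the solution for parameter $\lambda$ is
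$$p(u)+\tau(\lambda)\,h(u)\,\xi,\qquad\text{where }\tau(\lambda)=\lambda/g(\lambda).$$
The function $\tau$ is strictly increasing on $[0,1)$, as its derivative is $g(0)/g(\lambda)^2$.

All vertices move parallel to $\xi$, so the area of each face is affine in $\tau$. It is positive at $\tau=0$. By (F2), it is nonnegative for all $\lambda<1$, including values beyond $\lambda^*$. It is therefore positive on $[0,\tau(\lambda^*)]$. By (F3), changing the row is one step through drawings in $P$.

Changing rows one at a time proves part 1. For part 2, choose weights $w,w'$ that fit the two drawings and agree outside $S$. From each drawing, $|S|$ row changes lead to the solution of $(w+w')/2$. ∎

## C Details for Section 4.3: Layers and Rings

*Proof of Lemma 11.* The three outer cones are disjoint, so the straight spokes cut the annulus into three simple polygons. At each corner of the inner ring, both adjacent angles are less than $\pi$ by the cone condition. At each exit, both angles are less than $\pi$ because the spoke enters the interior of the convex outer ring. So the three polygons are convex.

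Each side of one of these polygons is a spoke or a subpath of a ring. Spokes and rings are induced, so no chord has both ends on one side. Apply (F1) to each polygon. ∎

*Proof of Lemma 13.* For $1\le i\le\ell$, the vertices at distance $i$ from $Z_0$ separate $Z_0$ from $C$. Take an inclusion-minimal separating subset $Z_i$. In a maximal planar graph, a minimal separator of two connected sets induces a cycle that has them on opposite sides. Applying this to $G$ with its added outer vertex shows that $Z_i$ is an induced cycle enclosing $C$.

The only vertex of $Q$ at distance $i$ is $q_i$, so $q_i\in Z_i$. The vertex $q_{i+1}$ is inside $Z_i$, and hence so is $Z_{i+1}$.

Designate any three vertices of $Z_0$ as its ring corners, and proceed inward. The patch bounded by $Z_i$ is chordless, hence 3-connected. By Menger's theorem, it contains three disjoint paths from the corners of $Z_i$ to $Z_{i+1}$, each meeting $Z_{i+1}$ only at its end. These ends are the corners of $Z_{i+1}$. The last vertex of each path on $Z_i$ is an exit. Shortcutting the rest of the path to an induced path gives a spoke.

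Suppose that the exits lay on one side of $Z_i$, in the order $e_1,e_2,e_3$. The final portions of the paths through $e_1$ and $e_3$ cut the annulus into two parts. The part containing $e_2$ contains no corner of $Z_i$ other than possibly $e_1$ and $e_3$. The path through $e_2$ starts at a corner, avoids the other two paths, and does not meet $Z_{i+1}$ before $e_2$. This is impossible, so each annulus is a layer.

To construct $\Gamma^0$, again proceed inward. The exits on $Z_i$ are not collinear: for $i=0$ by strict convexity, and otherwise because they are not on one side of a triangle. Shrink their triangle by a factor of two about its centroid, and draw $Z_{i+1}$ on the result with evenly spaced sides. Each exit lies in the outer cone of its corner. Fill the layers by Lemma 11, and the inside of $Z_\ell$ by (F1). ∎
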